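\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Wd}{W^{\dagger}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}

\title[Descent, flatness and approximation]{Descent, Flatness and Approximation for Overconvergent Witt Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the overconvergent Witt vectors $\Wd(A)$ of finitely generated algebras over an arbitrary field of characteristic $p>0$. We prove that $\Wd$ satisfies universal cohomological descent exactly along the pure homomorphisms, and we determine all $A\to B$ for which $\Wd(A)\to\Wd(B)$ is finite or flat. We show that Artin approximation holds for $\Wd(A)\subset W(A)$ if and only if $\dim A\le 1$.
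\end{abstract}

\maketitle

\section*{Introduction}

Davis, Langer and Zink developed the theory of overconvergent Witt vectors in \cite{DLZ}, as the foundation for their de Rham--Witt description of rigid cohomology \cite{DLZ2}. Their three main results are an intersection theorem, a theorem on finite \'etale extensions, and Hensel's lemma. We strengthen each of them to a statement with a necessary and sufficient condition.

Throughout, $K$ is any field of characteristic $p>0$, and $A$, $B$ are finitely generated commutative $K$-algebras, possibly singular or non-reduced. A choice of generators defines a degree on $A$. The subring $\Wd(A)\subset W(A)$ consists of the Witt vectors $(a_0,a_1,\ldots)$ such that, for some constant $C$,
\[
\deg a_n\le C(n+1)p^n\quad\text{for all } n\ge 0 .
\]

By \cite[Prop.~2.16]{DLZ} one has $\Wd(A)=W(A)\cap\Wd(B)$ for a smooth injection $A\to B$. Smoothness can be dropped, because subalgebras are undistorted by a theorem of Bahturin and Olshanskii \cite[Thm.~3]{BO}. This gives descent in cohomological degree zero. For smooth varieties over a perfect field, \'etale descent and Zariski acyclicity are treated in \cite{DLZ2}; see also \cite{MB}. Our first result covers all degrees and needs no flatness. Recall that $A\to B$ is \emph{pure} if $M\to M\otimes_AB$ is injective for every $A$-module $M$. We show (see Theorem \ref{descent}):

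\smallskip
\emph{The complex
\[
0\to\Wd(A)\to\Wd(B)\to\Wd(B\otimes_AB)\to\Wd(B\otimes_AB\otimes_AB)\to\cdots
\]
is exact after every base change of finite type if and only if $A\to B$ is pure. In this case finite projective modules over $\Wd$ satisfy effective descent.}
\smallskip

In particular $\Wd$ has no higher fppf cohomology on affine schemes. The main point is a linear degree bound for the Amitsur complex of a pure homomorphism (Proposition \ref{amitsur}).

By \cite[Cor.~2.46]{DLZ}, $\Wd(B)$ is finite \'etale over $\Wd(A)$ if $B=A[T]/(f)$ is \'etale with $f$ monic. Mu\~noz-Bertrand \cite{MB} studies \'etale algebras which are finite free. For reduced rings he also obtains converse statements, assuming that the extension of Witt rings is free. Analogues of the direct statement for perfect Banach rings and for Witt-perfect rings are in \cite{KL} and \cite{DK}. We give a complete classification (see Proposition \ref{finite} and Theorem \ref{flat}):

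\smallskip
\emph{The map $\Wd(A)\to\Wd(B)$ is finite if and only if $A\to B$ is finite and unramified. It is finite \'etale if and only if $A\to B$ is. If no direct factor of $A$ is a perfect field, it is flat if and only if $A\to B$ is finite \'etale.}
\smallskip

For instance $\Wd(K[t])\to\Wd(K[t,t^{-1}])$ is not flat. So even for Zariski coverings the first result is not a case of faithfully flat descent.

Hensel's lemma for $\Wd(A)$ is \cite[Prop.~2.30]{DLZ}, where $K$ is perfect. The weakly complete finitely generated algebras of Monsky and Washnitzer have a much stronger property: by Bosch's theorem they satisfy Artin approximation \cite{B}, \cite{vdP}. We decide when the rings $\Wd(A)$, which are in general not noetherian, share it (see Theorem \ref{artin}):

\smallskip
\emph{If $\dim A\le1$, every solution in $W(A)$ of a finite system of polynomial equations over $\Wd(A)$ is a $V$-adic limit of solutions in $\Wd(A)$. For every $A$ with $\dim A\ge2$ this fails, already for one linear equation in two unknowns.}
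\smallskip

For an integral domain $A$ of any dimension we prove that $\Wd(A)$ is algebraically closed in $W(A)$ (Proposition \ref{algclosed}).

\section{Degrees}

Choose a surjection from a polynomial ring over $K$ onto $A$, and give the variables positive integral weights. For $a\in A$ let $\deg a$ be the least weighted degree of a representative, with $\deg0=-\infty$. Then $-\deg$ is an admissible pseudovaluation in the sense of \cite[\S1]{DLZ}. A homomorphism of $K$-algebras increases degrees at most by a constant factor. In particular the choices affect the degree only up to constant factors.

Let $x$ and $y$ be finite sets of variables. We write $\deg_x$ and $\deg_y$ for the total degrees in $x$ and in $y$. We write $\deg_c$ for the degree in which the variables $x$ have weight $1$ and the variables $y$ have weight $c$. The following Gr\"obner basis argument is essentially that of \cite[Thm.~3]{BO}.

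\begin{lemma}\label{groebner}
Let $I\subset K[x,y]$ be an ideal. For all sufficiently large $c$, every residue class modulo $I$ has a representative which minimizes $\deg_c$ and $\deg_y$ simultaneously.
\end{lemma}

\begin{proof}
Order the monomials first by $\deg_y$, then by $\deg_x$, and then lexicographically. Let $g_1,\ldots,g_r$ be a Gr\"obner basis of $I$, and let $c\ge\deg_xg_j$ for all $j$. Among the monomials of $g_j$, the leading one maximizes both $\deg_y$ and $\deg_c$. Hence division by the $g_j$ increases neither degree. The remainder depends only on the residue class, so it is the required representative.
\end{proof}

\begin{cor}[Bahturin--Olshanskii]\label{undist}
If $A\subset B$, the degree of $A$ and the restriction of the degree of $B$ agree up to constant factors.
\end{cor}

\begin{proof}
Let $x$ generate $A$ and let $x,y$ generate $B$. For $a\in A$ the representative given by Lemma \ref{groebner} lies in $K[x]$.
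\end{proof}

\begin{lemma}\label{roots}
Let $q$ be a power of $p$. There is a constant $C$ such that every $q$-th power $a\in A$ can be written as $a=b^q$ with $\deg b\le C(\deg a+1)$.
\end{lemma}

\begin{proof}
Write $A=K[x]/(f_1,\ldots,f_s)$. Let $K_0$ be the finite extension of $K^q$ generated by the coefficients of the $f_j$, and let $A_0=K_0[x]/(f_1,\ldots,f_s)$. Then $A=K\otimes_{K_0}A_0$, and $A^q\subset A_0$ is an inclusion of finitely generated $K^q$-algebras. Applying a $K_0$-linear projection $K\to K_0$, we see that $a$ has a representative in $K_0[x]$ of degree $\le\deg a$. By Corollary \ref{undist} over the field $K^q$, the element $a$ is a polynomial over $K^q$ in the $x_j^q$, of degree $\le C(\deg a+1)$. We obtain $b$ by taking $q$-th roots of the coefficients.
\end{proof}

For a homomorphism $A\to B$ let $B^{(i)}$ be the $(i+1)$-fold tensor power of $B$ over $A$, so that $B^{(-1)}=A$. The coface $\partial_j:B^{(i-1)}\to B^{(i)}$, $0\le j\le i$, inserts $1$ in place $j$. The Amitsur complex has the differential $d=\sum(-1)^j\partial_j$.

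Let $x$ generate $A$ over $K$ and let $y$ generate $B$ over $A$. Then $B^{(i)}$ is a quotient of $K[x,y^{(0)},\ldots,y^{(i)}]$, where the $y^{(j)}$ are copies of $y$. We give it the degree induced by $\deg_c$, all $y^{(j)}$ having weight $c$. The cofaces do not increase this degree.

\begin{prop}\label{amitsur}
Let $A\to B$ be pure and fix $i\ge0$. For all sufficiently large $c$, every cocycle $z\in B^{(i)}$ is of the form $z=dz'$ with $z'\in B^{(i-1)}$ and $\deg z'\le\deg z$.
\end{prop}

\begin{proof}
Take $c$ as in Lemma \ref{groebner} for the ideal defining $B^{(i)}$. We say that an element of $B^{(j)}$ has \emph{level} $\le n$ if it has a representative of total degree $\le n$ in $y^{(0)},\ldots,y^{(j)}$. Only $0$ has level $\le-1$. We fix $D$ and show by induction on $n$ that a cocycle $z$ of degree $\le D$ and level $\le n$ is the coboundary of an element of degree $\le D$.

Let $n\ge0$. By Lemma \ref{groebner}, a single representative $P$ of $z$ satisfies both bounds. Let $z_1\in B^{(i-1)}$ be the class of
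\[
P(x,0,y^{(0)},\ldots,y^{(i-1)}).
\]
Then $z_1$ and the cocycle $z-dz_1$ have degree $\le D$. It suffices to prove that $z-dz_1$ has level $\le n-1$.

Let $M\subset B$ be a finitely generated $A$-submodule containing all monomials of degree $\le n$ in $y$. Then $P$ defines an element $\tilde z\in M^{\otimes(i+1)}$. Since $1\in M$, the tensor powers of $M$ form a complex, with the same formula for $d$. After enlarging $M$ we have $d\tilde z=0$. The map $A\to M$ is pure and has finitely presented cokernel, so it has an $A$-linear retraction $s$. Applying $s$ to the first tensor factor gives a contracting homotopy. Hence $z=dz_2$, where $z_2\in B^{(i-1)}$ is the image of $(s\otimes\mathrm{id})\tilde z$.

We have no bound for the degree of $z_2$, but we only need to compare levels. As $s(1)=1$, the monomials of $P$ which do not involve $y^{(0)}$ contribute exactly $z_1$ to $z_2$. As $s$ takes values in $A$, every other monomial contributes an element of level $\le n-1$. Therefore $z-dz_1=d(z_2-z_1)$ has level $\le n-1$.
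\end{proof}

\section{Descent}

We denote the components of a Witt vector $\alpha$ by $\alpha_0,\alpha_1,\ldots$. In characteristic $p$ the Frobenius $F$ raises the components to the $p$-th power, and
\[
FV=VF=p,\qquad \xi\cdot V^n\eta=V^n(F^n\xi\cdot\eta),\qquad V^n\xi\cdot V^n\eta=p^nV^n(\xi\eta).
\]
We also recall that
\begin{equation}\label{isobaric}
(\alpha\pm\beta)_n=\alpha_n\pm\beta_n+R_n^{\pm}(\alpha_0,\beta_0,\ldots,\alpha_{n-1},\beta_{n-1}),
\end{equation}
where the integral polynomial $R_n^\pm$ is homogeneous of weight $p^n$ if $\alpha_i$ and $\beta_i$ are given weight $p^i$.

For $\ve>0$ the Gauss norm is
\[
\gamma_\ve(\alpha)=\inf_n\{n-\ve p^{-n}\deg\alpha_n\}.
\]
Thus $\alpha\in\Wd(A)$ if and only if $\gamma_\ve(\alpha)>-\infty$ for small $\ve$. By \cite[Prop.~2.3]{DLZ},
\[
\gamma_\ve(\alpha\pm\beta)\ge\min\{\gamma_\ve(\alpha),\gamma_\ve(\beta)\},\qquad
\gamma_\ve(\alpha\beta)\ge\gamma_\ve(\alpha)+\gamma_\ve(\beta)
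\]
for Witt vectors of norm $>-\infty$. A lower bound for $\gamma_\ve$ passes to $V$-adic limits. The functor $\Wd$ preserves surjections and finite products. The ring $\Wd(A)$ is stable under $F$, and $V\xi$ is overconvergent if and only if $\xi$ is. We set
\[
I(A)=V\Wd(A),\qquad O_\ve(A)=\{\alpha\in W(A)\mid\gamma_\ve(\alpha)\ge0\}.
\]
Then $O_\ve(A)$ is a closed subring of $W(A)$. Any finite subset of $I(A)$ lies in $O_\ve(A)$ for small $\ve$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $A\subset B$, then $W(A)\cap\Wd(B)=\Wd(A)$.
\item $p^eW(A)\cap\Wd(A)=p^e\Wd(A)$ for all $e\ge0$.
\item The pair $(\Wd(A),I(A))$ is henselian.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Corollary \ref{undist}. Part (2) follows from Lemma \ref{roots}, because $p^e\alpha=V^e(\alpha_0^{p^e},\alpha_1^{p^e},\ldots)$.

For (3) we use Gabber's criterion \cite[Tag 09XI]{St}. A pair $(R,I)$ is henselian if and only if $1+I\subset R^\times$ and every polynomial $T^n(T-1)+a_nT^n+\dots+a_0$ with $n\ge1$ and $a_j\in I$ has a root in $1+I$. Each instance involves only finitely many elements of $I$. So it suffices that the pairs $(O_\ve(A),O_\ve(A)\cap I(A))$ are henselian. This holds because $O_\ve(A)$ is the inverse limit of its images in the $W_n(A)$, in each of which the ideal is nilpotent.
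\end{proof}

By (3), finite projective $A$-modules lift to $\Wd(A)$, and the rings $\Wd(A)$ and $A$ have equivalent categories of finite \'etale algebras \cite[Tags 0D4A, 09ZS]{St}.

A \emph{$\Wd$-descent datum} for $A\to B$ is a finite projective $\Wd(B)$-module $P$ with an isomorphism $\partial_1^*P\to\partial_0^*P$ over $\Wd(B^{(1)})$ which satisfies the cocycle condition over $\Wd(B^{(2)})$. We will use Olivier's theorem that pure homomorphisms are of effective descent for modules, and the fact that finite projectivity descends along them; see \cite{AF} and \cite[Tag 08WE]{St}. For the full Witt ring and faithfully flat maps, descent of finite projective modules is due to Zink \cite{Z}.

\begin{thm}\label{descent}
A homomorphism $A\to B$ is pure if and only if, for every finitely generated $A$-algebra $A'$ and $B'=A'\otimes_AB$, the complex
\begin{equation}\label{complex}
0\to\Wd(A')\to\Wd(B')\to\Wd(B'\otimes_{A'}B')\to\cdots
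\end{equation}
is exact. In this case base change is an equivalence from finite projective $\Wd(A)$-modules to $\Wd$-descent data for $A\to B$.
\end{thm}

\begin{proof}
Assume that (\ref{complex}) is always exact. Looking at Teichm\"uller representatives, we see that $A'\to B'$ is injective. Taking $A'=A\oplus M$, with $M$ a finitely generated module of square zero, gives purity.

Conversely let $A\to B$ be pure. Purity is stable under base change, so we may take $A'=A$. Exactness at $\Wd(A)$ is clear. Fix $i\ge0$ and choose degrees as in Proposition \ref{amitsur}. Let $\alpha\in V^nW(B^{(i)})$ be a cocycle with $\gamma_\ve(\alpha)\ge-C$. Then $\alpha_n$ is a cocycle in $B^{(i)}$, so $\alpha_n=db_n$ with $\deg b_n\le\deg\alpha_n$. Hence $\gamma_\ve(V^n[b_n])\ge-C$. The cofaces do not decrease $\gamma_\ve$. Thus $\alpha-dV^n[b_n]$ is a cocycle in $V^{n+1}W(B^{(i)})$ with the same bound $\gamma_\ve\ge-C$. Starting at $n=0$ and iterating, we get $\alpha=d\beta$ with $\beta=(b_0,b_1,\ldots)$ and $\gamma_\ve(\beta)\ge-C$. This proves exactness.

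We turn to modules. Full faithfulness follows by tensoring (\ref{complex}) with the finite projective module $\mathrm{Hom}(P_1,P_2)$. Consequently a direct summand of an effective descent datum is effective.

Let $P$ be a descent datum. Its reduction modulo $I(B)$ descends to a finite projective $A$-module $\bar P$. Choose a finite projective $\bar Q$ such that $\bar P\oplus\bar Q$ is free, lift it to $\Wd(A)$, and add the resulting descent datum to $P$. In this way we may assume that $\bar P$ is free. A basis of $\bar P$ lifts to a basis of $P$. The descent datum is then a matrix $g$ over $\Wd(B^{(1)})$ with
\[
\partial_1g=\partial_0g\cdot\partial_2g,\qquad g\equiv1\bmod V .
\]
A change of basis $u$ replaces $g$ by $(\partial_0u)^{-1}g\,\partial_1u$.

Choose degrees as in Proposition \ref{amitsur} for $i=1$, and choose $\ve$ such that $g$ has entries in $O_\ve(B^{(1)})$. Suppose that $g\equiv1+V^n[a]\bmod V^{n+1}$ with $n\ge1$, where $V^n[\,\cdot\,]$ is applied entrywise. The cocycle condition gives $da=0$. Proposition \ref{amitsur} yields a matrix $b$ with $a=db$ such that $u_n=1+V^n[b]$ has entries in $O_\ve(B)$. By the geometric series the same holds for $u_n^{-1}$. After the change of basis $u_n$, the matrix $g$ still has entries in $O_\ve(B^{(1)})$, and $g\equiv1\bmod V^{n+1}$. The product $u_1u_2\cdots$ converges to an invertible matrix over $O_\ve(B)$ which transforms the original $g$ into $1$. Hence $P$ is effective.
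\end{proof}

\begin{cor}
On affine $K$-schemes of finite type, $\Wd$ is a sheaf for the topology given by the finite families $\{A\to B_j\}$ with $A\to\prod B_j$ pure. In this topology, and in the fppf, \'etale and Zariski topologies,
\[
H^i(\Spec A,\Wd)=0\quad\text{for } i>0.
\]
\end{cor}

\begin{proof}
By Theorem \ref{descent} the augmented \v Cech complex of every finite covering is exact. We conclude by Cartan's criterion \cite[Tag 03F9]{St}.
\end{proof}

\section{Finite and flat extensions}

The first implication in the next proposition adapts the proof of \cite[Prop.~2.42]{DLZ} from a power basis to an arbitrary system of generators.

\begin{prop}\label{finite}
For a homomorphism $A\to B$ the following are equivalent:
\begin{enumerate}
\item[(a)] $A\to B$ is finite and unramified.
\item[(b)] $\Wd(B)$ is a finite $\Wd(A)$-module.
\item[(c)] $I(B)=I(A)\Wd(B)$.
\end{enumerate}
\end{prop}

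\begin{proof}
(a)$\Rightarrow$(b),(c). Let $e_1=1,e_2,\ldots,e_r$ generate the $A$-module $B$, and write $e_ie_j=\sum_l m_{ijl}e_l$. We define the degree on $B$ by adjoining the $e_i$ to the generators of $A$, with a weight $c\ge\max\deg m_{ijl}$. Substituting these relations does not increase the degree of a polynomial. So every $b\in B$ is a sum $\sum a_ie_i$ with $a_i\in A$ and $\deg a_i\le\deg b$.

The closed fibres of $A\to B$ are products of separable field extensions, so $B=AB^p$ by Nakayama's lemma. Write $e_i=\sum u_{ij}e_j^p$ with $u_{ij}\in A$, and let $G\ge0$ bound the degrees of the $u_{ij}$. Using these relations and their $p^l$-th powers for $l<n$, we obtain for every $b\in B$ and $n\ge0$ an expression
\begin{equation}\label{frob}
b=\sum_i a_ie_i^{p^n},\qquad a_i\in A,\quad\deg a_i\le\deg b+Gp^n .
\end{equation}

Let $\ve(G+c)\le1$, and let $\eta\in V^nW(B)$ satisfy $\gamma_\ve(\eta)\ge-C$. Apply (\ref{frob}) to $b=\eta_n$. Then $\gamma_\ve(V^n[a_i])\ge-C-\ve G$, and
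\[
\eta-\sum_iV^n[a_i]\cdot[e_i]=(\eta-V^n[b])+V^n\Big([b]-\sum_i[a_ie_i^{p^n}]\Big).
\]
The $l$-th component of the last bracket vanishes for $l=0$, and is a form of degree $p^l$ in the elements $a_ie_i^{p^n}$. So the Gauss norm of the last summand is at least
\[
n+1-\ve p^{-n}\deg b-\ve(G+c)\ge-C .
\]
Thus the left hand side lies in $V^{n+1}W(B)$ and again has $\gamma_\ve\ge-C$. Iterating, we write any $\eta\in\Wd(B)$ as $\sum\xi_i[e_i]$ with $\xi_i\in\Wd(A)$. If $\eta\in I(B)$, we start at $n=1$ and get $\xi_i\in I(A)$.

(b)$\Rightarrow$(a). Clearly $B$ is finite over $A$. Let $\kappa$ be the residue field at a maximal ideal of $A$, and set $R=\kappa\otimes_AB$. Then $W(R)=\Wd(R)$, and $W(R)/I(\kappa)W(R)$ has finite dimension over $\kappa$. The images of the ideals $V^nW(R)$ in this space become stationary. Since $I(\kappa)W(R)\subset W(\kappa R^p)$, we find for large $n$
\[
V^nW(R)\subset W(\kappa R^p)+V^{n+1}W(R).
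\]
Comparing $n$-th components gives $R=\kappa R^p$, so $\Omega_{R/\kappa}=0$. By Nakayama's lemma $\Omega_{B/A}=0$.

(c)$\Rightarrow$(a). Let $\eta\in\Wd(B)$. By (c), $V\eta$ is a finite sum of terms $V\xi\cdot\beta=V(\xi\cdot F\beta)$ with $\xi\in\Wd(A)$ and $\beta\in\Wd(B)$. Since $F\beta\equiv[\beta_0^p]\bmod p$, we get
\begin{equation}\label{modp}
\eta-\theta\in pW(B)\quad\text{for some }\theta\in\sum_{i=1}^rW(A)[b_i^p],\quad b_i\in B .
\end{equation}
The zeroth components show that $B=AB^p$. Hence $B$ is unramified over $A$.

Suppose that $B$ is not finite over $A$. Then $B/\mathfrak q$ is not integral over $A$ for some prime $\mathfrak q$. Property (\ref{modp}) passes to quotients, so we may assume that $A\subset B$ are domains. The field $L=\Frac B$ is finite over $\Frac A$, and the integral closure of $A$ in $L$ is a noetherian normal domain. Therefore there are a valuation $v$ of $L$ with value group $\mathbb Z$ and an element $b\in B$ such that $v(A)\ge0$ and $v(b)<0$. Choose $z\in B\setminus\{0\}$ with $p\nmid v(z)$. We apply (\ref{modp}) to the overconvergent vector with components
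\[
\eta_n=z\,b^{np^n}.
\]
By (\ref{isobaric}) there is a constant $k$ with $p^{-n}v(\theta_n)\ge-k$ for all $n$. For large $n$ the number $p^{-n}v(\eta_n)=nv(b)+p^{-n}v(z)$ is smaller than $-k$ and smaller than all $p^{-i}v(\eta_i)$ with $i<n$. By (\ref{isobaric}) again, $v((\eta-\theta)_n)=v(\eta_n)$, which is prime to $p$. But the components of an element of $pW(B)$ are $p$-th powers. This is a contradiction.
\end{proof}

\begin{thm}\label{flat}
For a homomorphism $A\to B$ consider the conditions:
\begin{enumerate}
\item[(a)] $A\to B$ is finite \'etale.
\item[(b)] $\Wd(A)\to\Wd(B)$ is finite \'etale.
\item[(c)] $\Wd(A)\to\Wd(B)$ is flat.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent. If no direct factor of $A$ is a perfect field, all three are equivalent.
\end{thm}

\begin{proof}
We write $S=\Wd(A)$. The implication (b)$\Rightarrow$(c) is clear.

(a)$\Rightarrow$(b). Let $T$ be the finite \'etale $S$-algebra which lifts $B$. As $(\Wd(B),I(B))$ is henselian, $T\to B$ lifts to a map of $S$-algebras $T\to\Wd(B)$. It is surjective by Proposition \ref{finite} and Nakayama's lemma. Filter $T$ by the ideals $(V^nS)T$, and $\Wd(B)$ by the ideals $V^n\Wd(B)$. Since $T$ is finite projective, its filtration is separated, and the map on the $n$-th graded pieces is
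\[
B\otimes_{A,F^n}A\to B,\qquad b\otimes a\mapsto b^{p^n}a.
\]
This relative Frobenius is bijective because $B$ is \'etale. Hence $T\cong\Wd(B)$.

(b)$\Rightarrow$(a). Proposition \ref{finite} gives $B=\Wd(B)\otimes_SA$.

(c)$\Rightarrow$(a). For each minimal prime $\fp$ of $A$ we construct $\lambda_\fp,\mu_\fp\in S$ such that
\begin{enumerate}
\item[(i)] $\mu_\fp I(B)\subset\lambda_\fp\Wd(B)$;
\item[(ii)] if $\xi\in S$ and $\mu_\fp\xi\in\lambda_\fp S$, then $\xi_0\in\fp$.
\end{enumerate}

Suppose first that the residue field $\kappa(\fp)$ is imperfect. Choose $t\in A$ which is not a $p$-th power in $\kappa(\fp)$, and set $\lambda_\fp=p$, $\mu_\fp=V[t]$. Then (i) follows from $V[t]\cdot V\eta=pV([t]\eta)$. In (ii), the component of index one shows that $\xi_0^pt$ is a $p$-th power, so $\xi_0\in\fp$.

Suppose now that $\kappa(\fp)$ is perfect. Being finitely generated over $K$, it is then algebraic over $K$. So $A_\fp$ is an artinian direct factor of $A$, and by hypothesis it is not a field. Choose $t\ne0$ in this factor with $t^2=0$, and set $\lambda_\fp=0$, $\mu_\fp=[t]$. Then (i) holds because $F[t]=0$, and (ii) holds because the annihilator of $t$ lies in $\fp$.

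Let $\mathfrak a$ be the kernel of $(\mu_\fp)_\fp:S\to\bigoplus_\fp S/\lambda_\fp S$. By flatness and (i) we have $I(B)\subset\mathfrak a\Wd(B)$. By (ii) every element of $\mathfrak a$ is of the form $[a]+V\xi$ with $a$ in the nilradical $\fn$ of $A$. Passing to $\bar B=B/\fn B$ we obtain $I(\bar B)=I(A)\Wd(\bar B)$. By Proposition \ref{finite}, $\bar B$ is finite and unramified over $A$. Since $\fn$ is nilpotent, so is $B$. The same proposition now gives $B=\Wd(B)\otimes_SA$, and this is flat over $A$.
\end{proof}

{\bf Remark:} If $A$ is a perfect field, then $\Wd(A)$ is a discrete valuation ring with uniformizer $p$. So $\Wd(B)$ is flat over it if and only if $B$ is reduced. As $\Wd$ preserves finite products, this completes the determination of the flat maps.

\section{Approximation}

In this section we write $S=\Wd(A)$ and $\hat S=W(A)$. Let $f$ be a column of $s$ polynomials over $\hat S$ in $n$ unknowns, with Jacobian matrix $J_f$. For $y\in\hat S^n$ and $N\ge1$, Taylor's formula and the rules for $F$ and $V$ give
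\begin{equation}\label{taylor}
f(y+V^Nu)=f(y)+V^N\big(F^N(J_f(y))\,u+p^Nq(u)\big),\qquad u\in\hat S^n.
\end{equation}
Here $q$ is a column of polynomials with all terms of degree $\ge2$. Its coefficients lie in $S$ if $f$ and $y$ are defined over $S$.

Assume that $f$ is defined over $S$ and that $f(\hat y)=0$ with $\hat y\in\hat S^n$. Write $\hat y=\tilde y+V^N\hat u$, where $\tilde y\in S^n$ is obtained by keeping only the components of index $<N$. Then $f(\tilde y)=V^Nc$ with $c\in S^s$, and
\begin{equation}\label{subst}
\begin{gathered}
f(\tilde y+V^Nu)=V^Ng(u),\\
g(u)=c+\Lambda u+p^Nq(u),\qquad\Lambda=F^N(J_f(\tilde y)).
\end{gathered}
\end{equation}
The system $g$ is again defined over $S$, and $g(\hat u)=0$.

If $A$ is a domain, then $\hat S$ is a domain of characteristic zero.

\begin{prop}\label{algclosed}
Let $A$ be an integral domain of any dimension. An element of $W(A)$ which is a root of a non-zero polynomial over $\Wd(A)$ lies in $\Wd(A)$.
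\end{prop}

\begin{proof}
Let $\hat y$ be the element, and let $f$ be such a polynomial of least degree. Then $f'(\hat y)\ne0$. Let $m$ be the index of its first non-zero component. We use (\ref{subst}) with $N=m+1$. Since $f'(\tilde y)\equiv f'(\hat y)\bmod V^N$, we have $\Lambda=p^mh$ with $h\in S$ and $h_0\ne0$. From $g(\hat u)=0$ and Lemma \ref{basic}(2) we get $c=p^mc'$ with $c'\in S$. Thus $\hat u$ is a root of
\[
c'+hU+p\,q(U)\in S[U].
\]
Over $A'=A[1/h_0]$ the derivative of this polynomial is a unit modulo $V$. By Lemma \ref{basic}(3) there is a root in $\Wd(A')$ which lifts $\hat u_0$. Such a root is unique in $W(A')$, so it is $\hat u$. By Lemma \ref{basic}(1) we get $\hat u\in S$, and therefore $\hat y\in S$.
\end{proof}

The next lemma plays the role of Weierstrass division.

\begin{lemma}\label{division}
Let $\dim A\le1$. Let $h\in\hat S$ be such that $h_0$ lies in no minimal prime of $A$.
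\begin{enumerate}
\item $\hat S=S+h\hat S$.
\item If $h\in S$, $w\in\hat S$ and $hw\in S$, then $w\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $A/h_0A$ is finite over $K$. Choose a finite dimensional subspace $H\subset A$ with $A=H+h_0A$. Then $A=\sum_{l<p^i}h_0^lH+h_0^{p^i}A$ for all $i$. For $w\in V^i\hat S$ we can therefore write $w_i=r_i+h_0^{p^i}t_i$ with $\deg r_i\le Cp^i$, where $C$ depends only on $h_0$ and $H$. Then
\[
w-V^i[r_i]-h\,V^i[t_i]\in V^{i+1}\hat S .
\]
Starting at $i=0$ and iterating, we get $w=(r_0,r_1,\ldots)+h\cdot(t_0,t_1,\ldots)$, and the first summand is overconvergent.

(2) For large $k$ the map $A\to A[1/h_0]\times A/h_0^kA$ is injective. The vector $w$ is overconvergent over the first factor, because $h$ is a unit in $\Wd(A[1/h_0])$. It is overconvergent over the second, which is finite over $K$. Now apply Lemma \ref{basic}(1).
\end{proof}

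\begin{thm}\label{artin}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\dim A\le1$.
\item[(b)] For every finite system $f$ of polynomials over $\Wd(A)$, every $\hat y\in W(A)^n$ with $f(\hat y)=0$, and every $N\ge1$, there is $y\in\Wd(A)^n$ with $f(y)=0$ and $y\equiv\hat y\bmod V^N$.
\item[(c)] Every equation $\lambda Y_1+\mu Y_2=\rho$ with $\lambda,\mu,\rho\in\Wd(A)$ which is solvable in $W(A)$ is solvable in $\Wd(A)$.
\end{enumerate}
\end{thm}

The implication (b)$\Rightarrow$(c) is trivial. We prove the other two separately. In Step 1 below, the reduction to a Jacobian of maximal rank and the division by the square of a minor follow Artin's method \cite{A}.

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
By (\ref{subst}) it suffices to show that every system $f$ over $S$ with a solution $\hat y\in\hat S^n$ has some solution in $S^n$.

\smallskip
\emph{Step 1: $A$ is a domain.} Let $E=\Frac S$. Let $\mathfrak P\subset E[Y]$ be the prime ideal of polynomials vanishing at $\hat y$, and let $r$ be its height. If $r=0$, then $f=0$ and there is nothing to prove. Otherwise choose $\phi=(\phi_1,\ldots,\phi_r)$ in $S[Y]$ generating the maximal ideal of the regular local ring $E[Y]_{\mathfrak P}$. Since $E$ has characteristic zero, the matrix $J=J_\phi(\hat y)$ has rank $r$. There is $b\in S[Y]$ with $b(\hat y)\ne0$ such that the entries of $bf$ lie in $(\phi_1,\ldots,\phi_r)E[Y]$. It is enough to find $y\in S^n$ with $\phi(y)=0$ and $b(y)\ne0$.

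Let $m$ be maximal such that all $r\times r$ minors of $J$ lie in $V^m\hat S$. Split the variables as $Y=(Y',Y'')$, and accordingly $J=(J',J'')$, so that $J''$ is square and $\det J''\notin V^{m+1}\hat S$. Choose $N>m$ with $b(\hat y)\notin V^N\hat S$. Every $y=\hat y+V^Nu$ then satisfies $b(y)\ne0$ and $\det(\partial\phi/\partial Y'')(y)\ne0$. By (\ref{taylor}) the equation $\phi(y)=0$ reads
\[
F^N(J'')u''+F^N(J')u'+p^Nq(u)=0 .
\]
We multiply by the adjugate of $F^N(J'')$. By Cramer's rule the linear coefficients become, up to sign, $r\times r$ minors of $F^N(J)$. These lie in $p^m\hat S$, and $\det F^N(J'')=p^mh$ with $h_0\ne0$. Dividing by $p^m$, we obtain an equivalent system over $\hat S$,
\[
hu''+Mu'+p\,q_1(u)=0,
\]
where all terms of $q_1$ have degree $\ge2$. We put $u'=h^2v'$ and $u''=hv''$, and divide by $h^2$. This gives
\[
v''=-Mv'-p\,q_2(v',v''),
\]
with polynomials $q_2$ over $\hat S$. For any $v'\in\hat S^{n-r}$ the right hand side is a $V$-adic contraction in $v''$, so there is a solution $v''\in\hat S^r$.

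By Lemma \ref{division}(1) we can choose $v'$ so that $y'=\hat y'+V^N(h^2v')$ lies in $S^{n-r}$. Then $y''$ solves the $r$ equations $\phi(y',Y'')=0$ over $E$, with non-zero Jacobian determinant. Its entries are therefore algebraic over $E$. By Proposition \ref{algclosed} they lie in $S$.

\smallskip
\emph{Step 2: $A$ is reduced.} Let $A'=\prod A/\fp$, where $\fp$ runs over the minimal primes. There is $a\in A$, outside all minimal primes, with $aA'\subset A$. By Lemma \ref{division}(1) we write $\hat y=y^*+[a]\hat z$ with $y^*\in S^n$. Step 1, applied to each factor, gives $z\in\Wd(A')^n$ with $f(y^*+[a]z)=0$. The entries of $[a]z$ lie in $W(A)\cap\Wd(A')=S$.

\smallskip
\emph{Step 3: the general case.} Let $\fn$ be the nilradical and let $\fN$ be the kernel of $S\to\Wd(A/\fn)$. Choose $e\ge1$ with $\fn^{p^e}=0$. Since $W(A/\fn)$ has no $p$-torsion, Lemma \ref{basic}(2) gives the second of the relations
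\begin{equation}\label{nil}
p^e\fN=0,\qquad\fN\cap p^l\hat S=p^l\fN\quad(l\ge0).
\end{equation}

Let $J$ be the image of $J_f(\hat y)$ over $W_e(A)$, and let $\fp$ be a minimal prime. The direct limit of the rings $A[1/a]$, $a\notin\fp$, along localization and Frobenius is the perfect closure $L$ of $\kappa(\fp)$. Over $W_e(L)=W(L)/p^e$, invertible row and column operations bring $J$ to a rectangular diagonal matrix $D$ with diagonal entries of the form $p^l$, $0\le l\le e$. Hence, for some $a\notin\fp$ and all large $j$, the matrix $F^jJ$ is equivalent in this sense to $D$ over
\[
W_e(A[1/a])=W_e(A)[1/[a]].
\]
Choose one $j$ which works for all $\fp$. Let $g$, $\Lambda$ and $\hat u$ be as in (\ref{subst}) for $N=j+e$. We must solve $g=0$ in $S$. Set
\[
Z=\fN^s\cap(\Lambda\hat S^n+p^e\hat S^s).
\]
We claim that there is $h\in S$, with $h_0$ outside all minimal primes, such that
\begin{equation}\label{kill}
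hZ\subset\Lambda\fN^n .
\end{equation}

The elements $h\in S$ satisfying (\ref{kill}) form an ideal. By prime avoidance it suffices to show, for each $\fp$ and the corresponding $a$, that this ideal contains a power of $[a]$. The map $F^e$ induces a ring homomorphism $W_e(A)=S/V^eS\to S/p^eS$. It sends $F^jJ$ to $\Lambda$ and $[a]$ to $[a]^{p^e}$. Therefore $\Lambda=UDU'$ with invertible matrices $U,U'$ over $(S/p^eS)[1/[a]]$. We multiply $U^{-1}$, $U$, $U'$, $U'^{-1}$ by a large power $[a]^k$ and lift them to $S$. This gives matrices $P,Q,X,X'$ over $S$ with
\[
P\Lambda\equiv DX,\qquad QD\equiv\Lambda X',\qquad QP\equiv[a]^{2k}\pmod{p^eS}.
\]
For $z\in Z$ the vector $Pz$ lies in $\fN^s\cap(D\hat S^n+p^e\hat S^s)$. Applying (\ref{nil}) to each row, we get $Pz=D\eta$ with $\eta\in\fN^n$. As $p^e\fN=0$, it follows that $[a]^{2k}z=QD\eta=\Lambda X'\eta$. This proves the claim.

By Lemma \ref{division}(1) we write $\hat u=u^*+h\hat w$ with $u^*\in S^n$. By Step 2 the system $g(u^*+hw)=0$ has a solution over $\Wd(A/\fn)$. Lift it to $w\in S^n$ and put $u=u^*+hw$. Then $g(u)\in\fN^s$. Since $u-\hat u\in h\hat S^n$, the form of $g$ shows that
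\[
g(u)=g(u)-g(\hat u)=hz\quad\text{with } z\in\Lambda\hat S^n+p^e\hat S^s .
\]
By Lemma \ref{division}(2), $z$ is overconvergent. Its image over $W(A/\fn)$ is zero, because $h$ is a non-zero divisor there. So $z\in Z$, and (\ref{kill}) gives $g(u)=\Lambda\eta$ with $\eta\in\fN^n$. Since $p^N\fN=0$, we conclude that
\[
g(u-\eta)=g(u)-\Lambda\eta=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)}]
Assume that $\dim A/\fp\ge2$ for some prime $\fp$. Choose a Noether normalization $K[t,x,\ldots]\subset A/\fp$, and lift $t$ and $x$ to $A$. An extension of the $t$-adic valuation gives a valuation $v:A\to\mathbb R_{\ge0}\cup\{\infty\}$ with $v(t)=1$ and $v(P(x))=0$ for every non-zero polynomial $P$ over $K$. For $\alpha\in W(A)$ we set
\[
v_\infty(\alpha)=\inf_i\,p^{-i}v(\alpha_i)=\lim_{\ve\to\infty}\ve^{-1}\inf_i\{i+\ve p^{-i}v(\alpha_i)\}.
\]
The infimum on the right is the Gauss norm attached to $v$. Since $v$ is a valuation, it turns products into sums \cite[Prop.~2.3]{DLZ}. Hence so does $v_\infty$.

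We first construct $\beta\in W(A)$ with components $\beta_j=t^{p^j-1}x^{N_j}$ such that
\begin{equation}\label{far}
v_\infty(\beta-\alpha)<1\quad\text{for all }\alpha\in\Wd(A).
\end{equation}
Suppose that $\beta_0,\ldots,\beta_{j-1}$ have been chosen. Let $C_j$ be the maximum of $j^2$ and the numbers $p^{-i}\deg\beta_i$, $i<j$. The elements $t^{p^j-1}x^N$, $N\ge0$, are $K$-linearly independent modulo the ideal $\{v\ge p^j\}$. The elements of $A$ of degree $\le C_jp^j$ form a finite dimensional space. So we can choose $N_j$ such that
\[
v(\beta_j-z)<p^j\quad\text{whenever }\deg z\le C_jp^j .
\]
Let $\alpha$ be overconvergent. For large $j$ we have $\deg\alpha_i\le j^2p^i$ for all $i\le j$. By (\ref{isobaric}), $(\beta-\alpha)_j=\beta_j-z$ with $\deg z\le C_jp^j$. This proves (\ref{far}).

Write $\beta=\beta^{<i}+V^i\beta^{(i)}$, where $\beta^{<i}=(\beta_0,\ldots,\beta_{i-1},0,\ldots)$. For $j\ge i$ the $j$-th component of $V^i([t]\beta^{(i)})$ is $t^{p^{j-i}}\beta_j$, which is divisible by $t^{p^j}$. Therefore
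\begin{equation}\label{tail}
V^i[t]\cdot(\beta-\beta^{<i})=p^iV^i([t]\beta^{(i)})=[t]\,\omega^{(i)}
\end{equation}
for some $\omega^{(i)}\in W(A)$. Since $\gamma_1(p)=1$, we can choose integers $0\le k_0<k_1<\cdots$ such that all terms of the series
\[
\lambda=\sum_{i\ge0}p^{k_i}V^i[t],\qquad\rho=\sum_{i\ge0}p^{k_i}V^i[t]\cdot\beta^{<i}
\]
have $\gamma_1\ge0$. Then $\lambda,\rho\in\Wd(A)$. By (\ref{tail}) the equation
\[
\lambda Y_1+[t]Y_2=\rho
\]
has the solution $Y_1=\beta$, $Y_2=-\sum p^{k_i}\omega^{(i)}$ in $W(A)$.

The non-zero components of $\lambda$ are the elements $t^{p^{k_i}}$, in the places $k_i+i$. Hence $v_\infty(\lambda)=\inf_ip^{-i}=0$. If $(\alpha,\alpha')$ is any solution, then $\lambda(\beta-\alpha)\in[t]W(A)$, and so
\[
v_\infty(\beta-\alpha)=v_\infty(\lambda(\beta-\alpha))\ge1 .
\]
By (\ref{far}), $\alpha$ is not overconvergent. Thus (c) fails.
\end{proof}

\end{document}
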